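\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\cB{\mathcal{B}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\fg{\mathfrak{g}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\col}{col}

\begin{document}

\title{Hall's condition decides when batch correction is possible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Batch correction must separate changes in how cells are measured from changes in which cells are present. We determine when the data allow this separation. In our model the cell types have unknown nonparametric distributions that may overlap, their proportions vary freely, and types may be missing from batches. Each type is distorted in each batch by its own unknown transformation, of any size. The transformations may be shifts, rescalings, general affine maps, or elements of a finite-dimensional group of nonlinear polynomial maps.

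Suppose that every type occurs in at least three batches. We prove that the simplest explanation of the data is generically unique and correct if and only if every set of $j$ types occupies at least $j+1$ batches. In particular, $K+1$ batches are necessary and sufficient for $K\ge2$ shared types, whatever the number of parameters in the batch effects. Under this condition, a procedure that needs no initialization recovers the number of types and the pattern of missing types, estimates the batch effects at the parametric rate, and corrects individual cells with a loss converging to the Bayes risk.
\end{abstract}

\section{Introduction}

Two single-cell datasets can differ because they contain different cells, or because the same cells were measured differently. Batch correction should remove the second kind of difference and keep the first. Widely used methods attempt this by adjusting locations and scales \citep{combat}, by matching neighbors \citep{mnn,seurat}, or by aligning clusters \citep{harmony}. When cell types overlap and some are absent from some batches, it is unclear whether the two kinds of difference can be told apart at all.

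\citet{caoma} gave the first minimax analysis of batch correction, building on the clustering theory of \citet{chenzhang}. They assume Gaussian cell types, additive batch effects, a diverging separation between types, the presence of every type in every batch, and a nearly correct initial labeling. They ask what happens when types are missing, and whether many batches make more complex batch effects identifiable. More recently, \citet{ding} studied batches that are different embeddings of one manifold. Their method preserves the latent correspondence when the distortion is weak, or when nearest points across batches share a latent location. In both theories, the correspondence between batches is supplied by proximity or by the initialization.

We show that the correspondence can be recovered without either. The reason is redundancy: $B$ batches provide $B$ distributions, while $K$ cell types contribute only $K$ unknown distributions and finitely many further parameters. Our main theorem says that one spare batch is enough, provided that every subset of the types has one. This answers the first question of \citet{caoma} for nonparametric cell types. It also shows that complex batch effects do not require a diverging number of batches, because the threshold does not depend on their complexity.

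\subsection{Model and Problem Formulation}

\paragraph{Model}
There are $B$ batches, with $n_b$ cells in batch $b\in[B]=\{1,\dots,B\}$ and $n=\sum_b n_b$. Cells are independent. Cell $i$ of batch $b$ has type $a_{bi}=k\in[K]$ with probability $\pi_{bk}$. Given this type, its biological state $Z_{bi}\in\R^d$ has an unknown law $F_k$, and we observe only $X_{bi}=T_{bk}(Z_{bi})$. Writing $TF$ for the image of a measure $F$ under a map $T$, the law of batch $b$ is
\begin{equation}\label{eq:model}
P_b=\sum_{k=1}^K\pi_{bk}\,T_{bk}F_k .
\end{equation}
The \emph{design} is the set $S=\{(b,k):\pi_{bk}>0\}$. In a design, every batch contains a type and every type occurs in a batch. Let $\cB(k)=\{b:(b,k)\in S\}$ and $\cB(J)=\bigcup_{k\in J}\cB(k)$. We express type $k$ in the coordinates of its reference batch $r(k)=\min\cB(k)$, so that $T_{r(k)k}=\id$.

The batch effects $T_{bk}$ belong to a known group $\cG$. Throughout, $\cG$ is a connected Lie group of positive dimension, consisting of polynomial bijections of $\R^d$ of bounded degree, whose coefficient vectors form a semialgebraic set. Examples are:
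\begin{enumerate}
\item the shifts $z\mapsto z+\beta$, as in \citet{caoma};
\item the maps $z\mapsto Az+\beta$ with $A$ positive and diagonal, as in \citet{combat}, or with $A$ a positive multiple of a rotation, as in \citet{smai};
\item all affine maps with $\det A>0$;
\item the maps $(z_1,z')\mapsto(az_1+\beta,\,Az'+p(z_1))$ with $a>0$, $\det A>0$ and $p$ a vector polynomial of degree at most a fixed $q$. Here the effect on each feature may depend nonlinearly on a variable such as sequencing depth.
\end{enumerate}

\paragraph{The inference problem}
We call $(K,S,\pi,T,F)$ a \emph{representation} of $(P_1,\dots,P_B)$. None of its parts is known. One can always split a type in two, or declare each batch to be a type of its own, so some form of parsimony is needed. For a design $S'$ with $K'$ types, write $S'\preceq S$ if
\[
K'<K,\qquad\text{or}\qquad K'=K\ \text{ and }\ |S'|\le|S| .
\]
We ask whether the true representation is the only one with $S'\preceq S$, up to relabeling of the types. If no type is missing, this is uniqueness among all representations with at most $K$ types.

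\paragraph{Loss function}
We measure corrected values $\widetilde X_{bi}$ by
\[
h=\frac1n\sum_{b,i}\|\widetilde X_{bi}-Z_{bi}\|^2 .
\]
For shifts this is the loss of \citet{caoma}, up to the choice of reference. Let $c_b(x)=\E[Z_{b1}\mid X_{b1}=x]$. As cells are independent, every procedure satisfies
\begin{equation}\label{eq:bayes}
\E h\ \ge\ h^*:=\sum_b\frac{n_b}{n}\,\E\|c_b(X_{b1})-Z_{b1}\|^2 ,
\end{equation}
even if it knows all the parameters. When types overlap, $h^*$ is typically positive, and the goal is to attain it.

\paragraph{Asymptotic regime}
The representation is fixed, $n\to\infty$, and each $n_b/n$ has a positive limit. In particular, the separation between types does not grow.

\medskip
Section \ref{sec:method} describes the procedure, and Section \ref{sec:theory} states the results. Section \ref{sec:data} applies the criterion to a published design. Section \ref{sec:disc} discusses related work and open problems. All proofs are in the appendix.

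\section{Methodology}\label{sec:method}

We estimate the batch effects from moments. Put $g=\dim\cG+1$ and fix an integer
\begin{equation}\label{eq:m}
m\ge 81\,(BK)^7g^2 .
\end{equation}
Our guarantees concern $K<B$, so $m$ can be chosen without knowing $K$. Let $\cP$ be the span of the polynomials $p\circ T$ with $\deg p\le m$ and $T\in\cG$. This space is finite-dimensional and invariant under $\cG$. For affine groups it is the space of polynomials of degree at most $m$.

Let $W$ be the dual of $\cP$, with any Euclidean norm, and let $N=\dim W$. The \emph{moment vector} of $F$ is the functional $p\mapsto\int p\,dF$. The group acts linearly on $W$ by $(Tv)(p)=v(p\circ T)$.

For a design $S$, let $\Theta_S$ be the manifold of triples $\theta=(\pi,T,v)$ in which $\pi$ has support $S$ and unit row sums, $T\in\cG^S$ satisfies $T_{r(k)k}=\id$, and $v\in W^K$ satisfies $v_k(1)=1$. The moment vectors of the batches are
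\[
\mu(\theta)=\Big(\sum_k\pi_{bk}T_{bk}v_k\Big)_{b\in[B]}\in W^B .
\]
Algorithm \ref{alg} fits this finite-dimensional model and then estimates the densities of the types. In it, $\nu$ is the standard Gaussian measure on $\R^d$.

\begin{algorithm}[ht]
\caption{Batch correction without separation}\label{alg}
\begin{enumerate}
\item Compute the empirical moment vectors $\hat\mu\in W^B$. Among the designs $S'$ with
$\inf_{\theta\in\Theta_{S'}}\|\hat\mu-\mu(\theta)\|\le n^{-1/4}$, let $\hat S$ be a smallest one for $\preceq$.
\item Let $\hat\theta=(\hat\pi,\hat T,\hat v)$ minimize $\|\hat\mu-\mu(\theta)\|$ over $\Theta_{\hat S}$, to within $1/n$.
\item Choose probability densities $\hat f_k$, with laws $\hat F_k$, that minimize $\sum_k\|\hat f_k\|_2^2$ to within $1/n$, subject to the following constraint. For each $b$, the characteristic function of $\sum_k\hat\pi_{bk}\hat T_{bk}\hat F_k$ is within $n^{-1/4}$ in $L^2(\nu)$ of the empirical characteristic function of batch $b$.
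\item Let $\hat q_{bk}$ be the density of $\hat\pi_{bk}\hat T_{bk}\hat F_k$, and put
\[
\hat c_b(x)=\sum_k\frac{\hat q_{bk}(x)}{\sum_l\hat q_{bl}(x)}\,\hat T_{bk}^{-1}(x).
\]
\item Split each batch into halves. Run Steps 1--4 on one half, and output $\widetilde X_{bi}=\hat c_b(X_{bi})$ on the other. Then exchange the halves.
\end{enumerate}
\end{algorithm}

Step 1 terminates because the design with one private type per batch fits exactly. For measurability, Step 3 searches a fixed countable set that is dense, in $L^1\cap L^2$, among square-integrable densities. If the constraint is infeasible it returns arbitrary densities. In Step 4 we set $0/0=0$.

\section{Theoretical Results}\label{sec:theory}

We first state the condition on the design and show that correction is impossible without it. We then show that it gives identifiability, and that Algorithm \ref{alg} attains the parametric rate and the Bayes risk.

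\subsection{Preliminaries}

\begin{condition}[Design]\label{cond}~
\begin{enumerate}
\item Every type occurs in at least three batches.
\item For every nonempty $J\subseteq[K]$,
\begin{equation}\label{eq:hall}
|\cB(J)|\ge|J|+1 .
\end{equation}
\end{enumerate}
\end{condition}

By Hall's marriage theorem, \eqref{eq:hall} holds exactly when, after any one batch is deleted, the types can be matched to distinct batches that contain them. It can therefore be checked with $B$ bipartite matchings. \citet{postnikov} calls it the dragon marriage condition. If $K\ge2$ and no type is missing, Condition \ref{cond} says just that $B\ge K+1$.

\begin{definition}
A subset of a semialgebraic manifold is \emph{negligible} if it lies in a closed semialgebraic subset of smaller dimension. Such a set is nowhere dense and has measure zero.
\end{definition}

\subsection{Lower Bound for Batch Correction}

\begin{theorem}\label{thm:lower}
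Suppose that every type occurs in at least two batches and that \eqref{eq:hall} fails. Let $J$ be a minimal set violating it. Then the following hold for all $\pi$ and $T$.
\begin{enumerate}
\item For every $F$, the batch laws have a representation with $K$ types and $|S'|<|S|$ in which the cells of the types in $J$ need no correction.
\item Arbitrarily close in total variation to any $F$, there are type distributions for which the batch laws also have a representation with the same design $S$ and with $T'_{bk}=\id$ for all $k\in J$.
\end{enumerate}
\end{theorem}

Thus, if \eqref{eq:hall} fails, a change of composition can imitate batch effects of any size exactly. By the second part, no estimator of $T$ is consistent over the model, even if the design is known. The proof is in Appendix \ref{app:lower}.

\subsection{Identifiability of Batch Effects}

\begin{theorem}\label{thm:id}
Let $S$ satisfy Condition \ref{cond}. There is a negligible set $\cN\subset\Theta_S$ with the following property. Suppose that the $F_k$ have finite moment vectors $v_k$ and that $(\pi,T,v)\notin\cN$. Then every representation of $(P_1,\dots,P_B)$ with $S'\preceq S$ satisfies, after relabeling,
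\[
K'=K,\qquad S'=S,\qquad\pi'=\pi,\qquad T'=T,\qquad v'=v .
\]
If moreover each $F_k$ has all moments finite and is determined by them, and $(\pi,T)$ lies outside a null set that does not depend on $F$, then $F'=F$.
\end{theorem}

The competing representation need not be generic, and its design need not satisfy Condition \ref{cond}. Theorems \ref{thm:lower} and \ref{thm:id} together give the characterization in the abstract.

The proof, in Appendix \ref{app:id}, has two parts. A second representation on an open set of parameters would give a second way to split the infinitesimal batch effects into $K$ blocks. We show that the true splitting is the only one, even after discarding a bounded number of dimensions of $W$. This rigidity is an algebraic condition, so it suffices to verify it at one point. We choose a point at which all $T_{bk}$ are powers of a single map. This removes the noncommutativity of $\cG$ and leaves a statement about the design alone.

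\begin{remark}[The exceptional set]
Some exceptions are unavoidable. For example, no data can reveal a rotation applied to a spherical $F_k$. They are rare among actual distributions. Take any densities $f_k$ with finite moment vectors, multiply them by $1+p_k\mathbf 1_A$ for a large ball $A$ and small random $p_k\in\cP$, and renormalize. If $(\pi,T,p)$ has an absolutely continuous law, then so does $(\pi,T,v)$, because the Gram matrix of $\cP$ under $f_k\mathbf 1_A$ is invertible. Hence $\cN$ is avoided almost surely. The theorem makes no claim about a prescribed special family, such as exactly Gaussian types.
\end{remark}

\begin{remark}[Three batches per type]\label{rem:three}
Theorem \ref{thm:id} becomes false if ``three'' is replaced by ``two'' in Condition \ref{cond}. Appendix \ref{app:lower} gives an example.
\end{remark}

\subsection{Error Bounds for Algorithm \ref{alg}}

\begin{theorem}\label{thm:rate}
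Let $S$ satisfy Condition \ref{cond}. For $\theta=(\pi,T,v)$ outside a negligible subset of $\Theta_S$, the following holds for all $F_k$ that have moment vectors $v_k$ and satisfy $\cP\subset L^2(F_k)$. After relabeling, $\hat S=S$ with probability tending to one, and $\sqrt n(\hat\theta-\theta)$ converges in law to a centered Gaussian vector.
\end{theorem}

The rate cannot be improved. Even with observed types, estimating a row of $\pi$ with two or more positive entries is a multinomial problem with rate $n^{-1/2}$.

\begin{theorem}\label{thm:cell}
Assume the hypotheses of Theorem \ref{thm:rate} and of the last sentence of Theorem \ref{thm:id}, and suppose that each $F_k$ has a square-integrable density. Then the output of Algorithm \ref{alg} satisfies $h-h^*\to0$ in probability.
\end{theorem}

So the loss converges to the lower bound \eqref{eq:bayes}, with no assumption of separation or smoothness. Theorems \ref{thm:rate} and \ref{thm:cell} are proved in Appendices \ref{app:rate} and \ref{app:cell}.

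\begin{remark}[Raw counts]
Let $\cG$ be an affine group. Suppose that $X_{bi}$ is a vector of nonnegative intensities, and that we observe only conditionally independent Poisson counts with these means. Products of falling factorials of the counts are unbiased for the monomials in $X_{bi}$, and the law of the counts determines that of $X_{bi}$. With $\hat\mu$ computed from falling factorials, Theorems \ref{thm:id} and \ref{thm:rate} hold with the same proofs. This covers capture efficiencies and background counts that depend on gene, type and batch.
\end{remark}

\section{The Condition in a Single-cell Dataset}\label{sec:data}

\citet{caoma} tabulate nine cell types over the six batches of a mouse blood dataset. Read a zero count as an absent type. Basophils, dendritic cells, erythroblasts and monocytes then occupy only batches $2$, $3$, $5$ and $6$. These are four types in four batches, so \eqref{eq:hall} fails. By Theorem \ref{thm:lower}, a guarantee for these types must use further information, such as assumptions on their distributions. Of the other five types, four occur in all six batches and one occurs in five. The design formed by these five types alone satisfies Condition \ref{cond}, so for them six batches generically determine even affine or polynomial batch effects.

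\section{Discussion}\label{sec:disc}

\paragraph{The connection with other mixture models}
Parametric mixtures whose components are perturbed from sample to sample are used in cytometry \citep{pyne,soriano}. Nonparametric mixtures have been identified through conditional independence \citep{hallzhou,allman}, grouped observations \citep{vandermeulen}, irreducibility \citep{katz}, and separation \citep{aragam}. We assume none of these.

The closest earlier idea is that shifts of the components can themselves identify a mixture. \citet{harshman} argued this for shifted factor analysis and supported it with simulations. \citet{kitamura} proved it for mixtures of regressions, using local variation in a continuous covariate. Theorem \ref{thm:id} uses the smallest possible finite number of samples, and it allows missing components and noncommuting nonlinear transformations.

Two ingredients of the proof have precedents. Deducing generic uniqueness from tangent spaces at a special point is standard for tensors \citep{chiantini}. Proving that a block decomposition is unique by computing its adjoint algebra appears in \citet{garg}. Here this computation must tolerate errors of bounded rank, which arise because the competing batch effects may depend on $F$.

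\paragraph{Future work}
Algorithm \ref{alg} establishes what is statistically possible, and we do not propose it for practical use. The moment order \eqref{eq:m} is polynomial but very large, the optimization is nonconvex, and the constants depend on the parameter. It remains to find the smallest sufficient order and an efficient algorithm. Theorem \ref{thm:cell} gives no rate for $h-h^*$. We also leave open the case of growing $B$, $K$ and $d$, and batch effects from infinite-dimensional groups.

\begin{thebibliography}{99}\small
\bibitem[Allman et~al.(2009)]{allman} E.~Allman, C.~Matias and J.~Rhodes. Identifiability of parameters in latent structure models with many observed variables. \emph{Ann. Statist.} 37, 2009.
\bibitem[Aragam et~al.(2020)]{aragam} B.~Aragam, C.~Dan, E.~Xing and P.~Ravikumar. Identifiability of nonparametric mixture models and Bayes optimal clustering. \emph{Ann. Statist.} 48, 2020.
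\bibitem[Cao and Ma(2025)]{caoma} Y.~Cao and Z.~Ma. MoDaH achieves rate optimal batch correction. arXiv:2512.09259, 2025.
\bibitem[Chen and Zhang(2024)]{chenzhang} X.~Chen and A.~Y.~Zhang. Achieving optimal clustering in Gaussian mixture models with anisotropic covariance structures. \emph{NeurIPS}, 2024.
\bibitem[Chiantini and Ottaviani(2012)]{chiantini} L.~Chiantini and G.~Ottaviani. On generic identifiability of 3-tensors of small rank. \emph{SIAM J. Matrix Anal. Appl.} 33, 2012.
\bibitem[Ding et~al.(2026)]{ding} X.~Ding, C.~Shen and H.-T.~Wu. Manifold-based alignment and integration of multi-batch high-dimensional noisy data: a diffusion perspective. arXiv:2612.12142, 2026.
\bibitem[Garg et~al.(2020)]{garg} A.~Garg, N.~Kayal and C.~Saha. Learning sums of powers of low-degree polynomials in the non-degenerate case. \emph{FOCS}, 2020.
\bibitem[Haghverdi et~al.(2018)]{mnn} L.~Haghverdi, A.~Lun, M.~Morgan and J.~Marioni. Batch effects in single-cell RNA-sequencing data are corrected by matching mutual nearest neighbors. \emph{Nat. Biotechnol.} 36, 2018.
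\bibitem[Hall and Zhou(2003)]{hallzhou} P.~Hall and X.-H.~Zhou. Nonparametric estimation of component distributions in a multivariate mixture. \emph{Ann. Statist.} 31, 2003.
\bibitem[Harshman et~al.(2003)]{harshman} R.~Harshman, S.~Hong and M.~Lundy. Shifted factor analysis, Part I: Models and properties. \emph{J. Chemometrics} 17, 2003.
\bibitem[Johnson et~al.(2007)]{combat} W.~E.~Johnson, C.~Li and A.~Rabinovic. Adjusting batch effects in microarray expression data using empirical Bayes methods. \emph{Biostatistics} 8, 2007.
\bibitem[Katz-Samuels et~al.(2019)]{katz} J.~Katz-Samuels, G.~Blanchard and C.~Scott. Decontamination of mutual contamination models. \emph{J. Mach. Learn. Res.} 20, 2019.
\bibitem[Kitamura and Laage(2018)]{kitamura} Y.~Kitamura and L.~Laage. Nonparametric analysis of finite mixtures. arXiv:1811.02727, 2018.
\bibitem[Korsunsky et~al.(2019)]{harmony} I.~Korsunsky et~al. Fast, sensitive and accurate integration of single-cell data with Harmony. \emph{Nat. Methods} 16, 2019.
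\bibitem[Ma et~al.(2024)]{smai} R.~Ma, E.~Sun, D.~Donoho and J.~Zou. Principled and interpretable alignability testing and integration of single-cell data. \emph{Proc. Natl. Acad. Sci.} 121, 2024.
\bibitem[Postnikov(2009)]{postnikov} A.~Postnikov. Permutohedra, associahedra, and beyond. \emph{Int. Math. Res. Not.}, 2009.
\bibitem[Pyne et~al.(2013)]{pyne} S.~Pyne et~al. Joint modeling and registration of cell populations in cohorts of high-dimensional flow cytometric data. arXiv:1305.7344, 2013.
\bibitem[Soriano and Ma(2017)]{soriano} J.~Soriano and L.~Ma. Mixture modeling on related samples by $\psi$-stick breaking and kernel perturbation. arXiv:1704.04839, 2017.
\bibitem[Stuart et~al.(2019)]{seurat} T.~Stuart et~al. Comprehensive integration of single-cell data. \emph{Cell} 177, 2019.
\bibitem[van den Dries(1998)]{dries} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.
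\bibitem[Vandermeulen and Scott(2019)]{vandermeulen} R.~Vandermeulen and C.~Scott. An operator theoretic approach to nonparametric mixture models. \emph{Ann. Statist.} 47, 2019.
\end{thebibliography}

\appendix
\begin{center}\Large\textbf{Appendix}\end{center}

Let $G=\{cT:c>0,\ T\in\cG\}$, a connected group of dimension $g$ acting on finite measures and on $W$. We regard $Y\in G^S$ as a $B\times K$ matrix of operators that vanish outside $S$. With $Y_{bk}=\pi_{bk}T_{bk}$, model \eqref{eq:model} reads $P=YF$, and $\mu(\theta)=Yv$.

We use the following standard facts about semialgebraic sets \citep{dries}.
\begin{itemize}
\item[(S1)] Projections and closures of semialgebraic sets are semialgebraic. A semialgebraic subset of a semialgebraic manifold is negligible or has nonempty interior.
\item[(S2)] A semialgebraic family of nonempty sets has a semialgebraic selection. A semialgebraic map on a manifold is $C^2$ on a dense open set.
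\item[(S3)] For nonempty $A$, $\dim(\overline A\setminus A)<\dim A$. Semialgebraic maps do not increase dimension, and those with finite fibers preserve it.
\end{itemize}

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Every nonempty proper subset of $J$ satisfies \eqref{eq:hall}, and $|J|\ge2$. Hence $|\cB(J)|=|J|$, and Hall's theorem gives a perfect matching between $J$ and $\cB(J)$. For $b\in\cB(J)$ put $Q_b=\sum_{k\in J}Y_{bk}F_k$.

For the first claim, replace the types in $J$ by one type for each $b\in\cB(J)$, present only in batch $b$, with law proportional to $Q_b$. This keeps the batch laws and $K$, and it decreases $|S|$.

For the second claim, let $\mathcal A=\{T_{bk}^{\pm1}:(b,k)\in S\}$ and
\[
H=\sum_{j\ge0}\varepsilon^{j+1}\sum_{\gamma_1,\dots,\gamma_j\in\mathcal A}\gamma_1\cdots\gamma_j\sum_kF_k .
\]
For small $\varepsilon$ this measure has mass $O(\varepsilon)$. It satisfies $F_k\le H/\varepsilon$, and $\varepsilon H\le\gamma H\le H/\varepsilon$ for $\gamma\in\mathcal A$. Replace each $F_k$ by the normalization of $F_k+H$. Every $Q_b$ then lies between two positive multiples of $H$.

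Let $C$ be the $\cB(J)\times J$ matrix with entries $1$ on the matching, $\delta$ at the other positions of $S$, and $0$ elsewhere. As $\delta\downarrow0$, $C^{-1}$ tends to a permutation matrix. For small $\delta>0$, the entries of $C^{-1}Q$ are therefore nonzero positive measures. The identity $Q=C(C^{-1}Q)$, after these measures are normalized, is the required representation. \qed

\paragraph{The example for Remark \ref{rem:three}}
Take $B=4$, $K=3$ and $\cB(k)=\{k,k+1\}$, which satisfies \eqref{eq:hall}. Choose $A_1,\dots,A_4\in G$ successively so that $A_kY_{kk}=A_{k+1}Y_{k+1,k}$, and put $H_k=A_kY_{kk}F_k$. Then
\[
(A_bP_b)_b=(H_1,\ H_1+H_2,\ H_2+H_3,\ H_3).
\]
If $H_1-H_3$ is a nonzero positive measure, the same laws arise from $H_1-H_3$ in batches $\{1,2\}$, $H_2+H_3$ in batches $\{2,3\}$, and $H_3$ in batches $\{1,4\}$. Since $H_1-H_3$, $H_2$ and $H_3$ can be chosen freely, this happens on a set of parameters with nonempty interior.

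\section{Proof of Theorem \ref{thm:id}}\label{app:id}

Put $D=BKg$ and $R=8D^2$. By \eqref{eq:m}, $N>R$. Let $\fg\subset\operatorname{End}(W)$ be the Lie algebra of $G$. Its elements are the transposes of first-order differential operators $c+\sum_jp_j(x)\partial_j$ on $\cP$, where $c$ is a constant and the $p_j$ are polynomials. It contains the identity $I$.

Let $S^\circ=\{(b,k)\in S:b\ne r(k)\}$ and $E=\fg^{S^\circ}=\bigoplus_kE_k$, where $E_k$ holds the entries in column $k$. An endomorphism of $E$ is \emph{block scalar} if it acts as a scalar on each $E_k$. For $\xi\in E$, write $Y\circ\xi=(Y_{bk}\xi_{bk})_{b,k}$. Let $\col Y=YW^K$, and define the bilinear map
\[
\Delta(\xi,w)=[(Y\circ\xi)w]\in W^B/\col Y,\qquad\xi\in E,\ w\in W^K .
\]
For $\Phi\in\operatorname{End}(E)$, let
\[
\cK(\Phi)=\{(w,w')\in W^K\times W^K:\ \Delta(\Phi\xi,w)=\Delta(\xi,w')\text{ for all }\xi\in E\}.
\]

\begin{proposition}[Rigidity]\label{prop}
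Under Condition \ref{cond}, all $Y$ outside a negligible subset of $G^S$ have the following properties.
\begin{itemize}
\item[(R1)] $Y$ remains injective on $W^K$ after any one row is deleted.
\item[(R2)] If $\dim\cK(\Phi)\ge KN-R$, then $\Phi$ is block scalar.
\end{itemize}
\end{proposition}

This is proved in Appendix \ref{app:prop}. By (R1), no nonzero vector in $\col Y$ is supported on a single row. Taking $\xi$ with a single entry $I$, we get
\begin{equation}\label{eq:nondeg}
\Delta(\xi,w')=0\text{ for all }\xi\in E\quad\Longrightarrow\quad w'=0 .
\end{equation}

Call $M\in G^{S'}$ \emph{equivalent} to $Y$ if, after permuting its columns, $S'=S$ and $M_{bk}=Y_{bk}\gamma_k$ for some $\gamma_k\in G$. Fix one of the finitely many designs $S'\preceq S$. We claim that the set of $(Y,v)\in G^S\times W^K$ for which
\begin{equation}\label{eq:two}
Yv=Mv'\quad\text{for some }v'\in W^{K'}\text{ and some }M\in G^{S'}\text{ not equivalent to }Y
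\end{equation}
is negligible.

Suppose not. By absorbing an element of $G$ into each $v'_j$, we may assume that the reference entry in each column of $M$ is $I$. By (S1) and (S2), there is a nonempty open set on which $M$ and $v'$ in \eqref{eq:two} can be chosen as $C^2$ functions of $(Y,v)$. Note that $M$ ranges over a manifold of dimension at most $D$. Fix a point of the open set at which (R1) and (R2) hold. We show that $M$ is equivalent to $Y$ there.

\paragraph{Step 1}
Differentiate \eqref{eq:two} with respect to $v$ in the direction $w$. With $H=\partial v'/\partial v$, we obtain
\begin{equation}\label{eq:first}
Yw=MHw+(\partial_wM)v'
\end{equation}
throughout the open set. The last term has rank at most $D$ as a function of $w$. Therefore
\[
KN=\dim\col Y\le\dim(\col Y+\col M)\le K'N+D .
\]
As $N>D$, this forces $K'=K$, and hence $|S'|\le|S|$. It also shows that the image of $\col M$ in $W^B/\col Y$ has dimension at most $D$.

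\paragraph{Step 2}
Define $E'=\bigoplus_jE'_j$ from $S'$ as $E$ was defined from $S$. Then $\dim E'\le\dim E$. For $\xi\in E$, let $\partial_\xi$ denote differentiation at $t=0$ along the path $(Y_{bk}e^{t\xi_{bk}})$. There is a linear map $\Lambda:E\to E'$ with $\partial_\xi M=M\circ\Lambda\xi$. Differentiating \eqref{eq:first} gives
\[
(Y\circ\xi)w=(M\circ\Lambda\xi)Hw+M(\partial_\xi H)w+\partial_\xi\{(\partial_wM)v'\}.
\]
Fix $\xi$ and regard each term as a linear function of $w$. Modulo $\col Y$, the second term on the right has rank at most $D$, by Step 1. In local coordinates $s_i$ for $M$, we have $(\partial_wM)v'=\sum_i(\partial_ws_i)(\partial M/\partial s_i)v'$, a sum of at most $D$ terms of rank at most one. By the product rule, the third term has rank at most $2D$.

Let $V$ be the space of $w\in W^K$ such that
\begin{equation}\label{eq:V}
Yw=MHw\qquad\text{and}\qquad\Delta(\xi,w)=[(M\circ\Lambda\xi)Hw]\quad\text{for all }\xi\in E .
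\end{equation}
Applying the rank bounds to a basis of $E$ shows that $V$ has codimension at most $D+3D^2\le R/2$. Since $Y$ is injective, $H$ is injective on $V$. Thus $HV$ also has codimension at most $R/2$.

Suppose that $\Lambda\xi_0=0$ with $\xi_0\ne0$, and let $\Phi$ have rank one and range $\R\xi_0$. By \eqref{eq:V}, $\cK(\Phi)\supseteq V\times\{0\}$, so $\Phi$ is block scalar by (R2). This is impossible, because $\dim E_k\ge2$ for all $k$. Hence $\Lambda$ is injective, and therefore bijective.

\paragraph{Step 3}
For $J\subseteq[K]$, let $\Pi_J$ denote the projection onto the blocks in $J$, in any of the spaces $W^K$, $E$ and $E'$. For $j\in[K]$, put
\[
\Phi_j=\Lambda^{-1}\Pi_j\Lambda,\qquad V_j=\{w\in V:\Pi_jHw\in HV\}.
\]
The space $V_j$ has codimension at most $R$. For $w\in V_j$, define $w'\in V$ by $Hw'=\Pi_jHw$. By \eqref{eq:V},
\[
\Delta(\Phi_j\xi,w)=[(M\circ\Pi_j\Lambda\xi)Hw]=[(M\circ\Lambda\xi)\Pi_jHw]=\Delta(\xi,w').
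\]
So $\dim\cK(\Phi_j)\ge KN-R$, and $\Phi_j$ is block scalar. The $\Phi_j$ are idempotent and sum to the identity. Hence $\Phi_j=\Pi_{J_j}$ for disjoint, possibly empty, sets $J_1,\dots,J_K$ that cover $[K]$.

Now $\Delta(\Pi_{J_j}\xi,w)=\Delta(\xi,\Pi_{J_j}w)$, so \eqref{eq:nondeg} gives $w'=\Pi_{J_j}w$. Writing $M_j$ for the $j$th column of $M$, we conclude that
\begin{equation}\label{eq:col}
Y\Pi_{J_j}w=MHw'\in M_jW\qquad\text{for all }w\in V_j .
\end{equation}
The left side ranges over a space of dimension at least $|J_j|N-R$, while $\dim M_jW=N$. Thus $|J_j|\le1$, and so every $J_j$ is a singleton. Permute the columns of $M$ so that $J_j=\{j\}$.

By \eqref{eq:col}, $Y_jx\in M_jW$ for all $x$ in a subspace of $W$ of codimension at most $R$. Nonzero entries of $Y$ and $M$ are invertible, so $Y_j$ and $M_j$ have the same support. Moreover, the elements $M_{bj}^{-1}Y_{bj}\in G$, for $b\in\cB(j)$, agree on this subspace. By Lemma \ref{lem:rank}, the difference of two distinct elements of $G$ has rank greater than $R$. These elements are therefore equal, and $M$ is equivalent to $Y$. This contradiction proves the claim.

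\paragraph{Step 4}
Consider the set of $(Y,v)$ for which \eqref{eq:two} holds for some $S'\preceq S$, or for which $Y$ is not injective. It is negligible. It is also invariant under
\[
Y_{bk}\mapsto c_bY_{bk}\gamma_k^{-1},\qquad v_k\mapsto\gamma_kv_k\qquad(c_b>0,\ \gamma_k\in G).
\]
This action identifies the open set $\{(Y,v):v_k(1)>0\text{ for all }k\}$ with $\Theta_S\times(0,\infty)^B\times G^K$. Hence the exceptional set meets $\Theta_S$ in a negligible set $\cN$.

Let $\theta\notin\cN$, and suppose that $\mu(\theta')=\mu(\theta)$ with $\theta'\in\Theta_{S'}$ and $S'\preceq S$. After relabeling, $M_{bk}=Y_{bk}\gamma_k$, and injectivity gives $v_k=\gamma_kv'_k$. The normalization of the reference batch makes $\gamma_k$ a scalar, and $v_k(1)=v'_k(1)$ makes it $1$. Thus
\begin{equation}\label{eq:inj}
\mu(\theta')=\mu(\theta)\quad\Longrightarrow\quad\theta'\text{ is a relabeling of }\theta .
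\end{equation}
In any representation of the batch laws, $\pi'_{bj}T'_{bj}F'_j\le P_b$. The $F'_j$ therefore have finite moment vectors, and \eqref{eq:inj} proves the first assertion.

For the second, define $W$ for each larger value of $m$ as well. Then $Y$ is injective on $W^K$ when $T=\id$ and $\pi$ has full column rank, and such $\pi$ exist by Hall's theorem. By analyticity, injectivity holds outside a null set of $(\pi,T)$. Outside the countable union of these sets, $YF'=YF$ implies that $F'_k$ and $F_k$ have the same moments of all orders. Hence $F'=F$. \qed

\section{Proof of Theorem \ref{thm:rate}}\label{app:rate}

Let $\Theta$ be the disjoint union of the $\Theta_{S'}$ with $S'\preceq S$. We have
\[
\dim\Theta_{S'}=K'N+(|S'|-K')g-B\le\dim\Theta_S ,
\]
using $N>D$ when $K'<K$. Identify $\Theta$ with a bounded set by a semialgebraic homeomorphism, and let $\Gamma\subset\Theta\times W^B$ be the graph of $\mu$. By (S3), the projection $A$ of $\overline\Gamma\setminus\Gamma$ to $W^B$ has dimension less than $\dim\Theta_S$. By \eqref{eq:inj}, $\mu$ has finite fibers on $\Theta_S\setminus\cN$. Hence $\Theta_S\cap\mu^{-1}(A)$ is negligible.

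The subset of $\Theta_S$ on which the differential $\dot\mu$ is not injective is also negligible. Otherwise it has interior, and the constant rank theorem gives a fiber of positive dimension through a point outside $\cN$.

Take $\theta$ outside $\cN$ and these two sets. Suppose that $\theta_t\in\Theta$ and $\mu(\theta_t)\to\mu(\theta)$. Every limit point of $(\theta_t,\mu(\theta_t))$ lies in $\overline\Gamma$, and hence in $\Gamma$ because $\mu(\theta)\notin A$. By \eqref{eq:inj}, after relabeling, $\theta_t$ eventually lies in $\Theta_S$ and converges to $\theta$.

Put $e_n=\hat\mu-\mu(\theta)$. By the central limit theorem, $\sqrt n\,e_n$ has a centered Gaussian limit. With probability tending to one, $S$ passes the test in Step 1 of the algorithm. On this event, $\hat\theta\in\Theta$ and
\[
\|\mu(\hat\theta)-\mu(\theta)\|\le\|e_n\|+n^{-1/4}+n^{-1}.
\]
Thus $\hat\theta$ is consistent, and $\hat S=S$ with probability tending to one.

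When $\hat S=S$, Step 2 of the algorithm gives $\|\mu(\hat\theta)-\mu(\theta)\|\le2\|e_n\|+1/n$. As $\dot\mu$ is injective at $\theta$, we get $\hat\theta-\theta=O_P(n^{-1/2})$. In local coordinates,
\[
\|\hat\mu-\mu(\theta+t)\|^2=\|e_n-\dot\mu t\|^2+O_P(n^{-3/2})\qquad\text{for }t=O_P(n^{-1/2}).
\]
Compare $t=\hat\theta-\theta$ with $t_n=(\dot\mu^\top\dot\mu)^{-1}\dot\mu^\top e_n$. This gives $\|\dot\mu(\hat\theta-\theta-t_n)\|^2=O_P(n^{-3/2})$. So $\hat\theta-\theta=t_n+o_P(n^{-1/2})$, which proves the theorem. \qed

\section{Proof of Theorem \ref{thm:cell}}\label{app:cell}

Consider the estimates from one half of the data, and let $f_k$ be the true densities. The characteristic functions of $\hat T_{bk}F_k$ and $T_{bk}F_k$ differ at $\omega$ by at most
\[
\|\omega\|\int\|\hat T_{bk}(z)-T_{bk}(z)\|\,dF_k(z)=\|\omega\|\,O_P(n^{-1/2}).
\]
The errors in $\hat\pi$, and in the empirical characteristic functions in $L^2(\nu)$, are also $O_P(n^{-1/2})$. So with probability tending to one, $f$ is strictly feasible in Step 3 of the algorithm, and
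\begin{equation}\label{eq:norm}
\sum_k\|\hat f_k\|_2^2\le\sum_k\|f_k\|_2^2+O(1/n).
\end{equation}

To prove convergence in probability, we may pass to subsequences along which these statements hold eventually and the errors tend to zero, almost surely. The $L^2(\nu)$ distance between characteristic functions metrizes weak convergence. Hence $\hat P_b=\sum_k\hat\pi_{bk}\hat T_{bk}\hat F_k$ converges weakly to $P_b$. Since $\hat\pi_{r(k)k}\hat F_k\le\hat P_{r(k)}$, the $\hat F_k$ are tight. Any limit point $F'$ satisfies $YF'=P$, so $F'=F$ by Theorem \ref{thm:id}.

It follows from \eqref{eq:norm} that $\hat f\to f$ weakly in $(L^2)^K$, and then in norm. As these are probability densities, Scheff\'e's lemma gives convergence in $L^1$. The action of $\cG$ on $L^1$ is isometric and strongly continuous. Hence $\hat q_{bk}$ converges in $L^1$ to the density $q_{bk}$ of $Y_{bk}F_k$.

By Bayes' rule, $c_b=\sum_kq_{bk}T_{bk}^{-1}/\sum_lq_{bl}$. Thus $\hat c_b\to c_b$ in $P_b$-measure. These functions are bounded by a fixed polynomial, and $P_b$ has all moments, so the convergence holds in $L^2(P_b)$. The other half of the data is independent of $\hat c_b$. The conditional Markov inequality, applied to each half, gives
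\[
\frac1n\sum_{b,i}\|\widetilde X_{bi}-c_b(X_{bi})\|^2\to0\quad\text{in probability}.
\]
By the law of large numbers, $n^{-1}\sum_{b,i}\|c_b(X_{bi})-Z_{bi}\|^2-h^*\to0$ in probability. The triangle inequality completes the proof. \qed

\section{Proof of Proposition \ref{prop}}\label{app:prop}

We complexify $W$, $\fg$ and $E$, and prove (R2) for complex $\Phi$. This implies the real statement.

\paragraph{Step 1}
We first show that it suffices to find one $Y\in G^S$ satisfying (R1) and (R2). Let $(\xi_i)$ be a basis of $E$. For any $Y\in\operatorname{End}(W)^S$, consider the linear system
\[
(Y\circ\Phi\xi_i)w-(Y\circ\xi_i)w'=Yx_i\quad\text{for all }i
\]
in the unknowns $w,w',x_i\in W^K$. If $Y$ is injective, its solution space has the same dimension as $\cK(\Phi)$. This dimension is unchanged if we multiply $\Phi$ by a nonzero number. It is also unchanged if we add a block scalar to $\Phi$, as this can be absorbed into $w'$.

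We may therefore let $\Phi$ range over the projective space of a complement of the block scalars. The dimension is at least $KN-R$ exactly when certain minors vanish, and these minors are homogeneous in $\Phi$. Projection along a complex projective space maps Zariski closed sets to Zariski closed sets. So the set of $Y$ at which (R1) or (R2) fails is Zariski closed. If it misses one point of the connected analytic manifold $G^S$, it is negligible there.

\paragraph{Step 2}
Take $c_{bk}$, $\tau_{bk}$, $u_b$ and $U_{bk}$ from Lemma \ref{lem:kernel}, and let $\ell=3(BK)^5$. Choose $\gamma\in\cG$ near the identity, on a one-parameter subgroup, so that $\gamma^0,\dots,\gamma^{\ell-1}$ are distinct. Put
\[
Y_{bk}=c_{bk}\gamma^{\tau_{bk}} .
\]
By Lemma \ref{lem:kernel}(1) and continuity, (R1) holds if $\gamma$ is close enough to the identity. The operators $U_{bk}(\gamma)=u_b(\gamma)Y_{bk}$ commute with one another. By Lemma \ref{lem:kernel}(2), the row vector $(u_b(\gamma))_b$ annihilates $\col Y$.

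Suppose that $\dim\cK(\Phi)\ge KN-R$. By \eqref{eq:nondeg}, $w$ determines $w'$ on $\cK(\Phi)$. So $w$ ranges over a subspace of codimension at most $R$.

Fix types $k,l$ and $\zeta\in\fg$. For $(b,l)\in S^\circ$, let $\zeta^{bl}\in E$ have $\zeta$ at position $(b,l)$ and zeros elsewhere. In indeterminates $t=(t_{aj})_{(a,j)\in S^\circ}$, define the $\fg$-valued linear form
\[
L_b(t)=\sum_{a:(a,k)\in S^\circ}t_{ak}\,(\Phi\zeta^{bl})_{ak}.
\]
When we substitute the operators $U(\gamma)$ for $t$, we write them to the left of the elements of $\fg$.

Let $(w,w')\in\cK(\Phi)$, with $w$ supported on block $k$. Applying $(u_b(\gamma))_b$ to the identity $\Delta(\Phi\zeta^{bl},w)=\Delta(\zeta^{bl},w')$ gives
\[
L_b(U(\gamma))\,w_k=U_{bl}(\gamma)\,\zeta w'_l .
\]
Since type $l$ occurs in at least three batches, there is $b'\ne b$ with $(b',l)\in S^\circ$. For any such $b'$, put $Q(t)=t_{b'l}L_b(t)-t_{bl}L_{b'}(t)$. By commutativity, $Q(U(\gamma))w_k=0$. As $w_k$ ranges over a subspace of codimension at most $R$, the operator $Q(U(\gamma))$ has rank at most $R$.

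Expand $Q(U(x))=\sum_{i<\ell}x^i\zeta_i$ with $\zeta_i\in\fg$, so that $Q(U(\gamma))=\sum_i\gamma^i\zeta_i$. By Lemma \ref{lem:rank}, every $\zeta_i$ vanishes. By Lemma \ref{lem:kernel}(3), $Q=0$. That is,
\[
t_{b'l}L_b(t)=t_{bl}L_{b'}(t)\quad\text{identically in }t .
\]
Hence $L_b(t)=t_{bl}\zeta'$ for some $\zeta'\in\fg$ that does not depend on $b$. As $L_b$ involves only the variables of column $k$, we have $\zeta'=0$ unless $k=l$. Therefore there are linear maps $\Psi_l:\fg\to\fg$ with
\[
\Phi\zeta^{bl}=(\Psi_l\zeta)^{bl}\qquad\text{for all }(b,l)\in S^\circ,\ \zeta\in\fg .
\]

\paragraph{Step 3}
Let $(w,w')\in\cK(\Phi)$. The vector whose only entry is $Y_{bl}\{(\Psi_l\zeta)w_l-\zeta w'_l\}$, in row $b$, lies in $\col Y$. By (R1), $(\Psi_l\zeta)w_l=\zeta w'_l$. Taking $\zeta=I$ gives $w'_l=\eta w_l$, where $\eta=\Psi_lI\in\fg$.

It follows that $\Psi_l\zeta-\zeta\eta$ has rank at most $R$ for every $\zeta$. Its transpose is a differential operator of order at most two, which is zero by Lemma \ref{lem:rank}. For $\zeta=\eta$, this says that the square of the first-order operator $\eta^\top$ has order at most one. The square of its principal symbol then vanishes, so $\eta=\lambda_lI$ for a number $\lambda_l$. Thus $\Psi_l\zeta=\lambda_l\zeta$ for all $\zeta$, and $\Phi$ is block scalar. \qed

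\section{Technical Lemmas}

Recall that $\ell=3(BK)^5$ and $R=8(BKg)^2$. By \eqref{eq:m}, $m\ge3\ell(R+1)$.

\begin{lemma}\label{lem:rank}
Let $\gamma_1,\dots,\gamma_s$ be distinct elements of $\cG$, with $s\le\ell$. Let $A_1,\dots,A_s$ be differential operators of order at most two with complex polynomial coefficients, not all zero. Then the map $p\mapsto\sum_iA_i(p\circ\gamma_i)$ has rank greater than $R$ on the polynomials of degree at most $m$.
\end{lemma}

\begin{proof}
For generic $x_0,\dots,x_R\in\R^d$, the $s(R+1)$ points $\gamma_i(x_j)$ are distinct, and at each $x_j$ some $A_i$ has a nonzero coefficient. Since the $\gamma_i$ are diffeomorphisms, the functional
\[
p\mapsto\sum_iA_i(p\circ\gamma_i)(x_j)
\]
is a nonzero linear function of the second-order Taylor coefficients of $p$ at $\gamma_1(x_j),\dots,\gamma_s(x_j)$.

A polynomial of degree at most $3s(R+1)$ can have arbitrary second-order Taylor coefficients at all these points. To prescribe them at one point and make them zero at the others, multiply a suitable quadratic by the cubes of affine functions, one vanishing at each other point and none vanishing at the chosen point. The $R+1$ functionals involve disjoint sets of points, so they are linearly independent.
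\end{proof}

\begin{lemma}\label{lem:kernel}
Under Condition \ref{cond}, there are numbers $c_{bk}>0$ and integers $\tau_{bk}\ge0$ for $(b,k)\in S$, and real univariate polynomials $u_b$, such that $U_{bk}(x)=u_b(x)c_{bk}x^{\tau_{bk}}$ has the following properties.
\begin{enumerate}
\item[(1)] The matrix $(c_{bk})$, with zeros outside $S$, has rank $K$ after any one row is deleted.
\item[(2)] $\sum_{b\in\cB(k)}U_{bk}=0$ for every $k$.
\item[(3)] For every nonzero complex quadratic form $q$ in variables indexed by $S^\circ$, the polynomial $q(U(x))$ is nonzero and has degree less than $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be a generic real matrix supported on $S$. By \eqref{eq:hall} and Hall's theorem, $y$ has rank $K$ after any one row is deleted. Each row is then a combination of the others, so the left kernel of $y$ contains a vector with no zero entry. Scaling the rows by this vector gives a matrix supported on $S$ with rank $K$ and zero column sums. Matrices supported on $S$ with zero column sums are parametrized freely by their entries on $S^\circ$. Those of rank $K$ therefore correspond to a nonempty open set $O\subset\R^{S^\circ}$.

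For $y\in\R^S$ and $z\in\R^B$, define
\[
\bar u(y,z)=\det(y^\top y)\,z-y\operatorname{adj}(y^\top y)\,y^\top z,\qquad\bar U_{bk}(y,z)=\bar u_b(y,z)\,y_{bk}.
\]
Then $y^\top\bar u=0$, and $\bar U_{bk}$ has degree at most $2K+2$. If $y$ has rank $K$ and zero column sums, and $z=\mathbf 1/\det(y^\top y)$, then $\bar U=y$. So the range of $(\bar U_{bk})_{(b,k)\in S^\circ}$ contains $O$.

Let $q_1,\dots,q_s$ be a basis of the real quadratic forms on $\R^{S^\circ}$, where $s\le(BK)^2$. The polynomials $\phi_i=q_i(\bar U)$ in the variables $\sigma=(y,z)$ are linearly independent, and have degree at most $4K+4$. For a vector $\tau$ with the same indices as $\sigma$, put $\partial_\tau=\sum_a\tau_a\sigma_a\,\partial/\partial\sigma_a$ and
\[
\mathrm{Wr}(\sigma,\tau)=\det\big[\partial_\tau^{\,j-1}\phi_i(\sigma)\big]_{i,j=1}^s .
\]
If the entries of $\tau$ are linearly independent over the rationals, the analytic functions $t\mapsto\phi_i(e^{t\tau})$ are linearly independent. Their Wronskian $\mathrm{Wr}(e^{t\tau},\tau)$ is then not identically zero. Hence $\mathrm{Wr}$ is a nonzero polynomial, of degree at most $s^2$ in $\tau$.

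Choose a vector $c$ with positive entries such that $\mathrm{Wr}(c,\cdot)\not\equiv0$ and the $y$-part of $c$ satisfies (1). Then choose $\tau$ with entries in $\{0,1,\dots,s^2\}$ such that $\mathrm{Wr}(c,\tau)\ne0$. Substitute $\sigma_a=c_ax^{\tau_a}$ into $\bar u$ to obtain $u(x)$. Property (2) follows from $y^\top\bar u=0$. The polynomials $q_i(U(x))$ have a nonzero Wronskian with respect to $\log x$, so they are linearly independent over the complex numbers. Their degrees are at most $(4K+4)s^2\le8K(BK)^4$, which is less than $\ell$ because $B\ge3$. This proves (3).
\end{proof}

\end{document}
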